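# A Short Proof That Double Auctions Can Be Chained

Claude

*Autonomous unpublished manuscript*

## Abstract

Babaioff and Nisan showed how separate markets along a linear supply chain can be coordinated by a double auction rule, used as a black box. The resulting mechanism inherits the incentive compatibility, individual rationality and efficiency of the rule. With the Trade Reduction rule it is also budget balanced.

We give a short, self-contained proof of this result for both of their protocols, allowing arbitrary rules and tied bids. When one producer withdraws a lie, several synthetic sellers in the double auction may change their asks. We make these changes one at a time and observe that none of them can lower the price. This removes the need for monotonicity, critical values and the characterization of truthful mechanisms. The bounds on the budget follow in a few lines, with no induction on the length of the chain.

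## 1. Introduction

A good that passes through several stages of production is traded in several markets, and these markets must agree on how much to produce. Babaioff and Nisan (2004) showed that they can do so by exchanging supply and demand curves, even when all costs and values are private. In their *Symmetric Protocol* every market runs a double auction against a curve that summarizes the rest of the chain. In their *Pivot Protocol* one market runs a double auction, and the others derive their prices from its outcome.

Their main result is that both protocols transfer the good properties of the double auction rule to the whole chain. It has four parts, in terms that are defined below.

1. An individually rational and incentive compatible rule yields an individually rational and incentive compatible chain of the same efficiency. This holds for every consistent rule under the Symmetric Protocol, and for every non-discriminating rule under the Pivot Protocol (their Theorems 5.2 and 5.3).
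2. The Pivot Protocol is budget balanced if the rule always charges buyers at least the first rejected ask. It can run a deficit if the rule can (their Theorem 5.4).
3. When part 1 applies to both protocols, they produce the same mechanism (their Theorem 5.5).
4. The Trade Reduction rule yields a budget balanced chain that gives up only the least valuable efficient trade (their Proposition 5.8).

The difficulty lies in the Pivot Protocol, where the producers do not themselves bid in the double auction. The original proof first characterizes incentive compatible mechanisms by monotonicity and critical values, and derives a lemma on the prices of winners. It then verifies monotonicity of the chain and locates a supplier's critical value in three cases, leaving the converters to a similar argument. The budget result takes an appendix, with two lemmas of four cases each and an induction that splits one market at a time.

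Later work has analyzed particular mechanisms in richer settings. Trade reduction, which is due to McAfee (1992), was extended by Babaioff and Walsh (2005) and by Gonen, Gonen, and Pavlov (2007). Dütting, Talgam-Cohen, and Roughgarden (2017) build double auctions from one-sided rankings and study their deferred-acceptance implementations. Gonen and Segal-Halevi (2020) give a multi-sided auction whose truthfulness is evident from its ascending-price form. These arguments use the internal structure of the auction. For an arbitrary rule, we know of no earlier proof other than the original one.

Our contribution is a simpler proof of all four parts. We never determine the set of bids with which an agent wins. We show only that *if some report wins at a price above the agent's cost, then the truth wins at a price at least as high*. This follows from one short lemma, which applies the definition of incentive compatibility to one synthetic seller after another. Suppliers, converters and ties are all covered by the same argument.

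The lemma has precedents. It is a many-seller relative of Lemma 3.6 of Babaioff and Nisan (2004), and the independence of a uniform price from the winning bids also appears in Yoon (2021). Changing reports one at a time is a standard device in the study of group strategy-proofness (see Barberà, Berga, & Moreno, 2010, 2016). Our treatment of the Symmetric Protocol and of efficiency follows the observations of Babaioff and Nisan, omitting their passage through critical values. No result from these papers is used without proof.

Section 2 illustrates the argument. Section 3 presents the model and the lemma, and Section 4 recalls two double auction rules. Section 5 proves the four parts, and Section 6 concludes.

## 2. A Market for Bread

Four millers offer a bag of flour each, at costs $1,2,4,8$. Four bakers can each turn a bag into a loaf. Three of them ask $2,3,9$. The fourth, Dana, has cost $1$ and considers asking $6$. The Pivot Protocol sorts the two lists and adds them entry by entry, creating four synthetic sellers of bread.

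| | Millers | Bakers | Synthetic sellers |
|---|---|---|---|
| Dana asks 6 | 1, 2, 4, 8 | 2, 3, **6**, 9 | 3, 5, 10, 17 |
| Dana asks 1 | 1, 2, 4, 8 | **1**, 2, 3, 9 | 2, 4, 7, 17 |

These sellers meet the consumers in a truthful, individually rational auction, which pays winning sellers a common price and accepts every ask below it. Suppose that in the first row it sells three loaves at a seller price of $11$. The protocol subtracts the cost of the third bag and caps the result by the ask of the losing baker. Dana therefore receives $\min(11-4,\,9)=7$.

If Dana tells the truth, three synthetic asks change, whereas truthfulness of the auction concerns only one seller at a time. So we pass between the rows in steps:

$$(3,5,10,17)\to(3,5,7,17)\to(3,4,7,17)\to(2,4,7,17).$$

At each step, regard the new ask as the true cost of the seller who moves. He could get at least $11$ by keeping his old ask, so he gets at least $11$ with the new one. The final price is thus at least $11$, and at least three loaves are sold. If three are sold, Dana receives at least $7$. If four are sold, the price is at least $17$ and she receives at least $17-8=9$. Her lie gained her nothing. The general proof is this same argument.

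## 3. Mechanisms for Single-Unit Agents

### 3.1 The Model

There are $t$ *producer markets* and one *consumer market*. As in Babaioff and Nisan (2004), each has $n$ bidders. A producer in market $1$ can supply one unit of good $1$. A producer in market $k>1$ can convert one unit of good $k-1$ into one unit of good $k$. A consumer wants one unit of good $t$. Costs and values are private non-negative numbers, and utilities are quasi-linear.

A mechanism maps reports to winners and payments. It is

- *normalized* if losers neither pay nor receive money;
- *materially balanced* if all markets have the same number of winners;
- *incentive compatible* (IC) if reporting truthfully always maximizes an agent's utility;
- *individually rational* (IR) if reporting truthfully always gives non-negative utility;
- *budget balanced* if its net revenue is never negative;
- *non-discriminating* (ND) if in each market all winners trade at one price, and every bid strictly better than that price wins.

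Babaioff and Nisan count IR as a consequence of normalization and IC, which it is whenever every agent has a losing bid. We list it explicitly. It cannot be dispensed with, since for $t=1$ the Symmetric Protocol is just the given rule.

Let $C^k_1\le\dots\le C^k_n$ be the asks in producer market $k$, and let $D_1\ge\dots\ge D_n$ be the bids of the consumers. Equal bids are ranked by a fixed order of the agents. Define the vectors

$$S=\sum_{k=1}^t C^k,\qquad T^k=\sum_{h\ne k}C^h .$$

Thus $S=C^k+T^k$, where $T^k$ is non-decreasing and does not depend on the bids in market $k$. We set $C^k_{n+1}=S_{n+1}=\infty$ and $D_{n+1}=-\infty$.

The *gain* of an allocation is the total value of its consumers minus the total cost of its producers. Its *efficiency* is the fraction that it attains of the best materially balanced gain.

**Observation 3.1.** *Selecting the first $q$ agents of every market has the same efficiency as selecting the first $q$ sellers and buyers in a two-sided market with curves $(S,D)$.*

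*Proof.* In both settings these agents form a best allocation of $q$ units, with gain $G_q=\sum_{j\le q}(D_j-S_j)$. In both, the optimal gain is therefore $\max_r G_r$. □

### 3.2 Non-Discriminating Rules

A *double auction (DA) rule* takes a non-decreasing supply curve $S$ and a non-increasing demand curve $D$. It returns a trade size $q$ and prices for the first $q$ sellers and the first $q$ buyers. All rules in this paper are normalized. If $q=0$ no money changes hands, and statements about prices always refer to $q\ge1$.

An ND rule returns one seller price $P_S\le S_{q+1}$ and one buyer price $P_B\ge D_{q+1}$. A rule with one price on each side is thus ND and IR exactly when

$$S_q\le P_S\le S_{q+1},\qquad D_{q+1}\le P_B\le D_q. \tag{1}$$

**Lemma 3.2.** *Suppose that an IC and ND rule returns trade size $q$ and seller price $P$ on $(S,D)$. Let $1\le m\le q$, and let $S'$ be a supply curve such that*

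$$S_j<P\ \ (j<m),\qquad S'_j<P\ \ (j\le m),\qquad S'_j=S_j\ \ (j>m).$$

*Then on $(S',D)$ the rule returns a trade size $q'\ge m$ and a seller price $P'\ge P$.*

*Proof.* Name the sellers by their ranks under $S$. For $j=m,m-1,\dots,1$ in turn, change the ask of seller $j$ from $S_j$ to $S'_j$. We show that trade continues at a seller price of at least $P$.

Just before his change, seller $j$ is a winner. For $j=m$ this holds because $m\le q$, and for $j<m$ it holds by ND because $S_j<P$. If his true cost were $S'_j$, keeping the old ask would earn him at least $P-S'_j>0$. By IC, asking $S'_j$ earns him at least as much. So he still wins, and the common seller price is still at least $P$.

At the end $S'_m<P\le P'$, so ND gives $q'\ge m$. □

## 4. Two Double Auction Rules

The rules of this section are needed only for the applications in Section 5.3. The *optimal trade size* $l$ is the number of non-negative entries of the non-increasing vector $D-S$. It maximizes $G_q$.

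- The **Trade Reduction rule** (McAfee, 1992) sets $q=\max(l-1,0)$, $P_S=S_l$ and $P_B=D_l$.
- The **VCG rule** (Vickrey, 1961; Clarke, 1971; Groves, 1973) sets $q=l$, $P_S=\min(S_{l+1},D_l)$ and $P_B=\max(D_{l+1},S_l)$.

The following fact is well known.

**Observation 4.1.** *Both rules are ND, IR and IC.*

*Proof.* Both satisfy (1), and in both $S_l\le P_S\le D_l$. Given IR, it suffices to consider a seller of cost $x$ who wins at a price $P_S>x$ with some ask. Replace that ask by $x$. Since $x<P_S\le S_{q+1}$, he stays among the first $q$ sellers, and the entries after the $q$-th do not change. The $l$-th entry is still at most the old price, and hence at most $D_l$. So $l$ is unchanged, and he wins at the same price. The argument for buyers is symmetric. □

## 5. Proofs for the Two Protocols

Both protocols begin by passing the partial sums $C^1+\dots+C^k$ down the chain, so that the consumer market learns $S$.

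### 5.1 The Symmetric Protocol

In this protocol the curve $D$ is also passed up the chain, and each market subtracts its own curve before forwarding it. From the two curves that it receives, market $k$ computes $D-T^k$. This demand curve may have negative entries, which the rule must accept.

> **Symmetric Protocol with rule $R$.** The consumer market runs $R$ on $(S,D)$ and carries out the buyers' side of the outcome. Producer market $k$ runs $R$ on $(C^k,\,D-T^k)$ and carries out the sellers' side.

The rule is *consistent* if these $t+1$ runs always return the same trade size.

**Theorem 5.1.** *With a consistent DA rule $R$, the Symmetric Protocol is normalized and materially balanced, and on truthful bids it has the efficiency of $R$ on $(S,D)$. It inherits each of the properties IC, IR and ND from $R$.*

*Proof.* Consistency gives material balance, and Observation 3.1 gives the efficiency. In each market, the agents form one side of a run of $R$ whose other side does not depend on their bids. Normalization, IC, IR and ND for these agents are therefore instances of the same properties of $R$. □

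### 5.2 The Pivot Protocol

> **Pivot Protocol with an ND rule $R$.** The consumer market runs $R$ on $(S,D)$ and obtains $(q,P_S,P_B)$. The first $q$ agents of every market win. Each winning consumer pays $P_B$, and each winner in producer market $k$ receives
> $$p^k=\min\bigl(P_S-T^k_q,\ C^k_{q+1}\bigr). \tag{2}$$

To compute (2), the consumer market sends $(V,q)$ with $V=P_S$ up the chain, and each market $h$ subtracts $C^h_q$ from $V$ before forwarding it. Market $k$ receives $V=P_S-\sum_{h>k}C^h_q$ and already knows $\sum_{h<k}C^h_q$. The difference is $P_S-T^k_q$, so (2) is exactly the payment in Figures 12 and 13 of Babaioff and Nisan (2004).

**Theorem 5.2.** *With an ND rule $R$, the Pivot Protocol is normalized, materially balanced and ND, and on truthful bids it has the efficiency of $R$ on $(S,D)$. If $R$ is IR and IC, then so is the protocol.*

*Proof.* The first sentence follows from the definition, the inequality $p^k\le C^k_{q+1}$ and Observation 3.1.

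Let $R$ be IR and IC. The consumers are buyers in $R$ against a curve that they cannot affect, so both properties hold for them. For the producers, (1) gives $P_S-T^k_q\ge C^k_q$. Hence

$$p^k\ge C^k_q, \tag{3}$$

which is IR.

For IC, fix a producer of cost $x$ and the bids of all other agents, and drop the superscript of his market. By IR, we need only consider a report $y$ that wins at a price $p>x$. Write $C,S,q,P$ for the curves, the trade size and the price $P_S$ under the report $y$, and use primes for the report $x$. The curve $T$ is the same under both.

Let $m-1$ be the number of other agents in his market who ask less than $p$. Under the report $y$ they all win, and so does he. Thus $m\le q$. Since $y\le p$ and $x<p$, the first $m$ entries of $C$ consist of those $m-1$ asks and $y$, while those of $C'$ consist of the same asks and $x$. Therefore

$$C_j<p\ \ (j<m),\qquad C'_j<p\ \ (j\le m),\qquad C'_j=C_j\ge p\ \ (j>m). \tag{4}$$

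By (2), we have $T_j\le T_q\le P-p$ for $j\le m$. Adding $T$ to (4) thus gives the hypotheses of Lemma 3.2, and so $q'\ge m$ and $P'\ge P$.

The report $x$ ranks among the first $m$, so it wins. If $q'=m$, its price is $p'=\min(P'-T_m,\,C'_{m+1})\ge p$. If $q'>m$, then (3) gives $p'\ge C'_{q'}\ge p$. The truth is therefore at least as good as $y$. □

The budget can be read directly from (2) and (3).

**Theorem 5.3.** *With an ND and IR rule $R$, the prices of the Pivot Protocol satisfy*

$$P_S\le\sum_{k=1}^t p^k\le S_{q+1}.$$

*Consequently, if $R$ always has $P_B\ge S_{q+1}$, the protocol is budget balanced. If $R$ has a deficit on some non-negative curves, the protocol has a deficit on some bids.*

*Proof.* Summing $p^k\le C^k_{q+1}$ gives the upper bound. If all of these are equalities, the sum is $S_{q+1}\ge P_S$. Otherwise some market has $p^k=P_S-T^k_q$, and by (3) the remaining prices add up to at least $T^k_q$. This gives the lower bound.

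The revenue is $q\,(P_B-\sum_k p^k)$, and both consequences follow. For the second, note that any non-negative supply curve $S$ is realized by taking $C^1=S$ and all conversion costs zero. □

The next proof is the usual argument that the allocation determines the payments (cf. Myerson, 1981).

**Theorem 5.4.** *If $R$ is consistent, ND, IR and IC, the two protocols produce the same winners and the same payments on all bids.*

*Proof.* Both run $R$ on $(S,D)$ in the consumer market. They therefore treat consumers alike and, by consistency, choose the same winners everywhere. Both are IR and IC by Theorems 5.1 and 5.2.

Fix the other bids, and suppose that a producer who wins with ask $y$ receives $p$ from one mechanism and $\hat p>p$ from the other. Choose $x$ with $p<x<\hat p$. In the second mechanism an agent of cost $x$ can profit by asking $y$, so by IC the ask $x$ wins. It then also wins in the first mechanism, where by IR it receives at least $x>p$. In that mechanism an agent of cost $y$ gains by asking $x$, contradicting IC. □

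### 5.3 Chains of Particular Double Auctions

**Proposition 5.5.** *With either rule of Section 4, the two protocols produce the same materially balanced, ND, IR and IC mechanism. Nothing is traded if $l=0$. For $l\ge1$:*

1. *The Trade Reduction chain has revenue $(l-1)(D_l-S_l)\ge0$. It loses exactly $D_l-S_l$ of the optimal gain, and so attains at least a fraction $(l-1)/l$ of it.*
2. *The VCG chain attains the optimal gain, and its revenue is at most zero.*

*Proof.* Since $(D-T^k)-C^k=D-S$, all markets compute the same $l$, and both rules are consistent. The first sentence now follows from Observation 4.1 and Theorems 5.1 and 5.4.

With Trade Reduction, the Symmetric Protocol charges each winning consumer $D_l$ and pays each winner of market $k$ the amount $C^k_l$. This gives the revenue. The gain is $G_{l-1}$, which omits only $D_l-S_l$, the smallest of the $l$ terms of $G_l$.

With VCG the gain is $G_l$. Each of $S_l$ and $D_{l+1}$ is at most each of $S_{l+1}$ and $D_l$, so $P_B\le P_S$. By Theorem 5.3 the revenue is at most zero. □

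The randomized rules of Babaioff and Nisan need no further argument when the markets share their coins. The $\alpha$ Reduction rule chooses between the two rules above by a coin toss, so Proposition 5.5 applies to each outcome of the toss. The proof of Theorem 5.1 also applies to expected utilities. It therefore covers consistent rules that are IC only in expectation, such as the $\alpha$ Payment rule.

The protocols themselves are unchanged, and so is their communication. Each link carries $O(n)$ numbers. For the two rules above, the Pivot Protocol needs only $O(\log n)$ numbers per link, by the original method: find $l$ by binary search on $D-S$, and then send the entries of ranks $l-1$, $l$ and $l+1$.

## 6. Discussion and Further Directions

The incentive argument uses only two facts about the rest of the chain: the curve $T^k$ is non-decreasing, and market $k$ cannot affect it. This is why suppliers and converters need no separate treatment, and why the length of the chain plays no role.

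The signs of the bids play no role in that argument either. This confirms the remark of Babaioff and Nisan that any market can serve as the pivot. If producer market $k$ runs the rule on $(C^k,D-T^k)$, regard each consumer's value as a negative cost. Then $T^k-D$ is the sum of the non-decreasing cost curves of all the other markets, $-P_B$ takes the place of $P_S$, and the proof of Theorem 5.2 applies as written.

Our proof does rely on each agent controlling a single bid. It would be interesting to know how much of it survives when an agent can offer several units or bid in several markets.
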